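\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CF}{\mathcal F}
\newcommand{\CP}{\mathcal P}
\newcommand{\CS}{\mathcal S}
\newcommand{\CY}{\mathcal Y}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
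\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{The threshold for fractional averaging\\ with degenerate fast dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study slow/fast systems whose slow variable is driven by a fractional Brownian motion with Hurst parameter $H>\frac12$ and feeds back into a fast diffusion on a compact manifold. The averaging theorem of Hairer and Li requires this diffusion to be uniformly elliptic. We assume only that it forgets its initial condition exponentially fast in Wasserstein distance, with a $\theta$-H\"older modulus, and show that averaging holds for all such systems if and only if $H(1+\theta)\ge1$. Below this threshold the slow variable can diverge, even though the coefficients are smooth and their averages are constant. Above it, averaging holds for each individual driving path. For elliptic and hypoelliptic fast dynamics this covers every continuous path of finite $p$-variation with $p<2$.
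\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This article is concerned with the slow/fast system
\begin{subequations}\label{e:system}
\begin{align}
dx^\eps_t&=f(x^\eps_t,y^\eps_t)\,db_t+g(x^\eps_t,y^\eps_t)\,dt\;,\label{e:slow}\\
dy^\eps_t&=\frac1\eps V_0(x^\eps_t,y^\eps_t)\,dt+\frac1{\sqrt\eps}\sum_{k=1}^{\hat m}V_k(x^\eps_t,y^\eps_t)\circ dW^k_t\;,\label{e:fast}
\end{align}
\end{subequations}
on an interval $[0,T]$, with a deterministic initial condition $(x_0,y_0)$. The slow variable lies in $\R^d$, the fast one lies in a compact connected Riemannian manifold $(\CY,\rho)$, and $W$ is a Wiener process. The driver $b$ is either a given continuous path in $\R^m$ of finite $p$-variation with $p<2$, or a fractional Brownian motion (fBm) $B$ with Hurst parameter $H\in(\frac12,1)$ that is independent of $W$. The integral against $b$ is a Young integral.

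Let $\CP^x_t$ be the Markov semigroup of \eqref{e:fast} with $\eps=1$ and the slow variable frozen at $x$. When it has a unique invariant probability measure $\mu^x$, we write $\bar F(x)=\int F(x,y)\,\mu^x(dy)$ and consider the averaged equation
\begin{equation}\label{e:averaged}
d\bar x_t=\bar f(\bar x_t)\,db_t+\bar g(\bar x_t)\,dt\;,\qquad \bar x_0=x_0\;.
\end{equation}
Hairer and Li \cite[Thm~B]{HL20} proved that $x^\eps\to\bar x$ in probability if $b=B$ and the fast diffusion is uniformly elliptic.

Two questions arise from their theorem. The first is whether ellipticity can be replaced by ergodicity. One would expect so, since unique ergodicity suffices for the classical averaging principle, where the driver is a Wiener process \cite{Kur92}. The second is whether $B$ can be replaced by an arbitrary given path. It is posed, for systems without feedback, in the remark following \cite[Thm~A]{HL20}.

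To our knowledge, later work answers neither question. Without feedback, the fluctuations are of size $\eps^{H-1/2}$ \cite{HL22,LPSY}. Fast dynamics with non-degenerate additive fractional noise are treated in \cite{LS22,LPS23}. Many results, for example \cite{PIX}, concern the case where the coefficient of the irregular driver does not depend on the fast variable. The recent averaging theorem \cite{LLPX} for a deterministic rough driver is also of this kind.

Our standing assumption imposes no non-degeneracy.

\begin{assumption}\label{ass}
The functions $f$ and $V_1,\dots,V_{\hat m}$ are of class $\BC^2$. The functions $g$ and $V_0$ are bounded and Lipschitz continuous.
\end{assumption}

For $\theta\in[0,1]$, we say that $(E_\theta)$ holds if there are $C,c>0$ such that
\begin{equation}\tag{$E_\theta$}
|\CP^x_tF(y)-\CP^x_tF(y')|\le Ce^{-ct}\rho(y,y')^\theta\,|F|_\Lip
\end{equation}
for all $x,y,y'$, all $t\ge0$ and all Lipschitz $F\colon\CY\to\R$. Condition $(E_0)$ is exponential ergodicity in Wasserstein distance, uniformly in $x$. When it holds, we set
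\[
\theta_*=\sup\{\theta\in[0,1]:(E_\theta)\text{ holds}\}\;.
\]
The averaged coefficients are then in general only H\"older continuous. We therefore write $\CS(b)$ for the set of all continuous solutions of \eqref{e:averaged} with finite $p$-variation. We say that \emph{averaging holds} if the uniform distance from $x^\eps$ to $\CS(b)$ tends to $0$ in probability.

\begin{thmx}\label{thm:A}
Suppose that Assumption~\ref{ass} and $(E_0)$ hold. Then $\theta_*>0$. Let $b$ be any continuous path of finite $p$-variation with $1\le p<1+\theta_*$, and set $\beta=1/p$.
\begin{enumerate}
\item The set $\CS(b)$ is non-empty, and the distance from $x^\eps$ to $\CS(b)$ in $p'$-variation tends to $0$ in probability for every $p'>p$. If $b\in\CC^\beta$, the same holds in $\CC^\alpha$ for every $\alpha<\beta$.
\item If $\bar f\in\BC^2$ and $\bar g$ is Lipschitz, then $\CS(b)=\{\bar x\}$. If moreover $b\in\CC^\beta$, then for all $\theta<\theta_*$ and $q<\infty$,
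\begin{equation}\label{e:rate}
\Big\|\sup_{t\le T}|x^\eps_t-\bar x_t|\Big\|_q\le C\big(\eps^{\beta-\frac12}+\eps^{\beta(1+\theta)-1}\big)\;,
\end{equation}
uniformly over $\eps\in(0,1]$ and over bounded sets of $b\in\CC^\beta$.
\end{enumerate}
\end{thmx}

\begin{remark}
For elliptic fast dynamics, and for ergodic ones satisfying H\"ormander's condition, one has $\theta_*=1$ and the hypotheses of part 2 hold; see Proposition~\ref{prop:hypo}. Averaging then holds for \emph{every} continuous path of finite $p$-variation with $p<2$, and \eqref{e:rate} gives the rate $\eps^{\beta-1/2}$. Conditioning on the driver yields \cite[Thm~B]{HL20}, with $B$ replaced by any process independent of $W$ that has such paths.

This answers the second question positively in the Markovian setting. Under the weaker mixing hypothesis of \cite[Thm~A]{HL20} the answer is negative, as we show in Proposition~\ref{prop:mixing}.
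\end{remark}

The answer to the first question is negative. The restriction on $p$ in Theorem~\ref{thm:A} is needed even for fBm, and even if the averaged equation is trivial.

\begin{thmx}\label{thm:B}
For every $\vartheta\in(0,1)$ there is a system \eqref{e:system} with $d=2$, $m=1$ and $\CY$ a circle, whose coefficients are bounded with bounded derivatives of all orders, such that
\[
\theta_*=\vartheta\;,\qquad \bar f\equiv(1,0)\;,\qquad g\equiv0\;,
\]
and such that the following holds. If $b$ is a fBm with $\frac12<H<\frac1{1+\vartheta}$, then the second component of $x^\eps_1$ tends to $+\infty$ in probability as $\eps\to0$.
\end{thmx}

Combining the two results gives a dichotomy that includes the critical case.

\begin{corx}\label{cor:C}
Let $H\in(\frac12,1)$ and $\theta\in[0,1]$. Averaging holds with $b=B$ for all systems satisfying Assumption~\ref{ass} and $(E_\theta)$ if and only if
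\[
H(1+\theta)\ge1\;.
\]
The same is true if one considers only systems whose frozen dynamics are, in addition, uniformly exponentially ergodic in total variation.
\end{corx}

\begin{remark}
The threshold is exact for the class of systems satisfying $(E_\theta)$. An individual system may do better, for example if it has no feedback. We do not decide what happens for an individual system when $H(1+\theta_*)=1$.
\end{remark}

\subsection{Outline of the article}

The threshold has a simple heuristic explanation. During a time $\eps$ the slow variable moves by $\eps^H$, and this can change the law of the fast variable by $\eps^{H\theta}$. The change depends on the recent increments of $B$. Since $H>\frac12$, it is correlated with the next increment as well. Summing over $1/\eps$ steps produces a bias of order $\eps^{H(1+\theta)-1}$.

Section~\ref{sec:residual} contains a residual bound for equations with both Young and It\^o integrals. Theorem~\ref{thm:A} is proved in Section~\ref{sec:averaging}. As in \cite{HL20}, we freeze the slow variable on short intervals. In place of the stochastic sewing lemma we use a martingale decomposition in the spirit of Gordin \cite{Gor69}, with a corrector that depends on the future of the path $b$.

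In Section~\ref{sec:failure} we show that the bias really occurs. The fast variable tracks the slow one, and multiplicative noise occasionally amplifies the tracking error to order one. This amplification and its exponent are familiar from \cite{Kes73,BS88} and from the study of on-off intermittency \cite{Nak98,ZL99}. Our task is to show that the rare bursts remain correlated with the driver. Section~\ref{sec:mixing} treats slowly mixing fast processes, and the appendix contains a covariance bound for fBm.

\subsection*{Notation}
\begin{itemize}
\item $(\CF_t)$ is the filtration of $W$, and $\|\cdot\|_q$ is the norm of $L^q(\Omega)$.
\item For a path $z$ we write $z_{s,t}=z_t-z_s$.
\item $\BC^k$ denotes the bounded $\CC^k$ functions with bounded derivatives up to order $k$.
\item $|F|_\BL=|F|_\infty+|F|_\Lip$, and $|F|_{\CC^\theta}$ is the supremum norm plus the $\theta$-H\"older seminorm.
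\item Implicit constants in $\lesssim$ never depend on $\eps\in(0,1]$. The value of $c>0$ may change from line to line.
\end{itemize}

\section{A residual bound}\label{sec:residual}

In this section and the next, $b$ is deterministic and $\beta=1/p\in(\frac12,1]$. By a \emph{clock} we mean a continuous, strictly increasing function of time. We fix a clock $\tau$ such that
\begin{equation}\label{e:clock}
|b_{s,t}|\le\tau_{s,t}^\beta\;,\qquad t-s\le\tau_{s,t}\;.
\end{equation}
One can take $\tau_t=t+\|b\|^p_{p\text{-var};[0,t]}$, see \cite[Ch.~5]{FV10}. If $b\in\CC^\beta$, we take $\tau_t=(1\vee|b|_\beta^{1/\beta})\,t$. Constants will depend on $b$ only through $\beta$ and an upper bound on $\tau_{0,T}$. We set
\[
|z|_\alpha=\sup_{s<t}\frac{|z_{s,t}|}{\tau_{s,t}^\alpha}\;,\qquad
\|z\|_{\alpha,q}=\sup_{s<t}\frac{\|z_{s,t}\|_q}{\tau_{s,t}^\alpha}\;.
\]
Let $\CB_\alpha$ be the space of continuous adapted processes with $\|z\|_{\alpha,q}<\infty$ for all $q<\infty$. After a time change, Kolmogorov's criterion gives $\big\||z|_{\alpha'}\big\|_q\lesssim\|z\|_{\alpha,q}$ for $\alpha'<\alpha-1/q$.

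We use Young's estimate \cite{You36} for a path $F$ in a Banach space and an arbitrary clock $\hat\tau$. If $\|F_{s,t}\|\le K\hat\tau_{s,t}^\alpha$ and $|b_{s,t}|\le K'\hat\tau_{s,t}^\beta$ with $\alpha+\beta>1$, then the Riemann sums converge and
\begin{equation}\label{e:Young}
\Big\|\int_s^tF_r\,db_r-F_sb_{s,t}\Big\|\lesssim KK'\,\hat\tau_{s,t}^{\alpha+\beta}\;.
\end{equation}
We also use the following bound for $F\in\BC^2$, obtained by inserting the point $z_t+z'_s-z_s$:
\begin{equation}\label{e:comp}
\big|\big(F(z)-F(z')\big)_{s,t}\big|\le|DF|_\infty\,|(z-z')_{s,t}|+|D^2F|_\infty\,|z_s-z'_s|\,|z_{s,t}|\;.
\end{equation}

Well-posedness of mixed equations is classical \cite{Kub02,GN08}. We need it together with a stability estimate in $L^q$. The use of conditional moments in the proof is borrowed from \cite{FHL}.

\begin{lemma}\label{lem:residual}
Let $F\in\BC^2$, and let $G$ and $\Sigma$ be bounded and Lipschitz. For every deterministic $z_0$, the equation
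\[
dz_t=F(z_t)\,db_t+G(z_t)\,dt+\Sigma(z_t)\,dW_t
\]
has a unique solution in $\CB_{1/2}$. If $z'\in\CB_{1/2}$ starts at $z_0$ and solves the same equation with an additional term $dR_t$, then $\|z-z'\|_{1/2,q}\lesssim\|R\|_{1/2,q}$ for every $q>2$.
\end{lemma}

\begin{proof}
Fix $q>2$ and let $\Psi$ be the Picard map on an interval $[u,v]$ with $w=\tau_{u,v}\le1$. On this interval, set
\[
\{z\}=\sup_{s<t}\tau_{s,t}^{-1/2}\,\big\|\E\big(|z_{s,t}|^q\,\big|\,\CF_s\big)\big\|_\infty^{1/q}\;.
\]
The norm $\|\E(|\cdot|^q\,|\,\CF_s)\|_\infty^{1/q}$ increases with $s$. Applying \eqref{e:Young} in this norm, together with the conditional Burkholder--Davis--Gundy (BDG) inequality, gives $\{\Psi z\}\le C+Cw^\beta\{z\}$. For small $w$, the set $\{z\}\le2C$ is therefore preserved by $\Psi$.

For $z$ in this set and any $z'$, conditioning on $\CF_s$ bounds the $L^q$ norm of $|z_s-z'_s||z_{s,t}|$ by $2C\|z_s-z'_s\|_q\,\tau_{s,t}^{1/2}$. Hence \eqref{e:Young}, \eqref{e:comp} and BDG yield
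\begin{equation}\label{e:contract}
\|\Psi z-\Psi z'\|_{1/2,q}\lesssim\|z_u-z'_u\|_q+w^{1/2}\|z-z'\|_{1/2,q}\;.
\end{equation}
For small $w$ and a fixed initial value, $\Psi$ is thus a contraction on this set, which is closed by Fatou's lemma. Concatenating finitely many intervals gives a solution $z$.

For $z'$ as in the statement, \eqref{e:contract} gives $\|z-z'\|_{1/2,q}\lesssim\|z_u-z'_u\|_q+\|R\|_{1/2,q}$ on each interval, and we iterate this bound. The argument only needs $\|z'\|_{1/2,q}<\infty$. Taking $R=0$ therefore shows that the solution is unique and does not depend on $q$.
\end{proof}

\section{Averaging along a given path}\label{sec:averaging}

We embed $\CY$ in a Euclidean space, extend the coefficients with the same regularity, and write \eqref{e:fast} in It\^o form. Its coefficients are then bounded and Lipschitz. Lemma~\ref{lem:residual} provides a unique solution $z^\eps=(x^\eps,y^\eps)\in\CB_{1/2}$, and $y^\eps$ stays on $\CY$ because the $V_k(x,\cdot)$ are tangent to it. On $\CY$, the Euclidean distance is equivalent to $\rho$. Throughout this section we suppose that $(E_0)$ holds.

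\subsection{Semigroups with a parameter}

For $F\colon\R^d\times\CY\to\R$, write $\hat\CP_tF(x,y)=(\CP^x_tF(x,\cdot))(y)$.

\begin{lemma}\label{lem:semigroup}
If $(E_\theta)$ holds with $\theta<1$, then $\theta_*>\theta$. For every $\theta\in(0,\theta_*)$ there is $c>0$ such that
\begin{equation}\label{e:semigroup}
|\bar F|_{\CC^\theta}\lesssim|F|_\BL\;,\qquad
|\hat\CP_jF-\bar F|_{\CC^\theta}\lesssim e^{-cj}|F|_\BL\;,\qquad j=0,1,2,\dots
\end{equation}
If $(E_1)$ holds, then also $|\bar F|_\Lip\lesssim|F|_\BL$.
\end{lemma}

\begin{proof}
Let $Y^{x,y}$ be the frozen process with $\eps=1$, started at $y$. By Gronwall's inequality,
\begin{equation}\label{e:flow}
\|Y^{x,y}_t-Y^{x',y'}_t\|_2\lesssim e^{Kt}\big(|x-x'|+|y-y'|\big)
\end{equation}
for some $K$. So the left side of $(E_\theta)$ is also bounded by $Ce^{Kt}\rho(y,y')|F|_\Lip$. A geometric mean of the two bounds, with a small weight on the latter, proves $(E_{\theta'})$ for some $\theta'>\theta$.

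Now let $\theta<\theta'$ be such that $(E_{\theta'})$ holds, and let $|F|_\BL\le1$. We have
\[
\CP^x_j-\CP^{x'}_j=\sum_{i<j}\CP^{x'}_{j-1-i}\big(\CP^x_1-\CP^{x'}_1\big)\CP^x_i\;.
\]
Apply this to $F(x,\cdot)$. By $(E_{\theta'})$ and \eqref{e:flow}, the $i$th term is $O(e^{-ci}|x-x'|^{\theta'})$ in supremum norm. Hence $\hat\CP_jF$ is bounded in $\CC^{\theta'}(\R^d\times\CY)$ uniformly in $j$, and so is its limit $\bar F$. Since $|\hat\CP_jF-\bar F|_\infty\lesssim e^{-cj}$, interpolation gives \eqref{e:semigroup}. The last claim is the case $\theta'=1$.
\end{proof}

\subsection{Estimates on short intervals}

Let $I=[u,v]$ with $0<v-u\le\eps$, and put $w=\tau_{u,v}$. For a process $z$ on $I$, define
\[
A_I(z)=\int_If(z_r)\,db_r+\int_Ig(z_r)\,dr\;,
\]
so that $x^\eps_{u,v}=A_I(z^\eps)$. Let $Z_r=(x^\eps_u,Y_r)$, where $Y$ solves \eqref{e:fast} on $I$ with $Y_u=y^\eps_u$ and with the slow variable frozen at $x^\eps_u$.

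\begin{lemma}\label{lem:short}
For every $q\ge2$, uniformly over $I$ and $\eps$,
\begin{equation}\label{e:short}
\|x^\eps_{u,v}\|_q+\|z^\eps_v-Z_v\|_q+\|A_I(Z)\|_q\lesssim w^\beta\;,\qquad
\|A_I(z^\eps)-A_I(Z)\|_q\lesssim w^{2\beta}\;.
\end{equation}
Moreover, $\E(A_I(Z)\,|\,\CF_u)=G_I(z^\eps_u)$ for a deterministic function $G_I$ satisfying
\begin{equation}\label{e:G}
|G_I|_\BL\lesssim w^\beta\;,\qquad \bar G_I(x)=\bar f(x)\,b_{u,v}+\bar g(x)\,(v-u)\;.
\end{equation}
\end{lemma}

\begin{proof}
On $I$ we use the clock $\hat\tau_{s,t}=\tau_{s,t}/w+(t-s)/\eps\le2$, and we set
\[
[z]_q=\sup_{s<t}\hat\tau_{s,t}^{-1/2}\|z_{s,t}\|_q\;,\qquad \tn z_q=[z]_q+\sup_t\|z_t\|_q\;.
\]
Note that $|b_{s,t}|\le w^\beta\hat\tau_{s,t}^\beta$ and $v-u\lesssim w^\beta$. From \eqref{e:Young}, \eqref{e:comp} and the Cauchy--Schwarz inequality we obtain
\begin{align}
\|A_I(z)\|_q&\lesssim w^\beta\big(1+[z]_q\big)\;,\label{e:A1}\\
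\|A_I(z)-A_I(z')\|_q&\lesssim w^\beta\big(1+[z]_{2q}\big)\tn{z-z'}_{2q}\;.\label{e:A2}
\end{align}
If $y,y'$ solve \eqref{e:fast} on $I$ with adapted slow inputs $x,x'$, then BDG and Gronwall's inequality give
\begin{equation}\label{e:y}
[y]_q\lesssim1\;,\qquad \tn{y-y'}_q\lesssim\|y_u-y'_u\|_q+\sup_{t\in I}\|x_t-x'_t\|_q\;.
\end{equation}
These bounds are uniform in $\eps$ because $v-u\le\eps$.

Let $K<\infty$ be the supremum of $\tau_{s,t}^{-1/2}\|x^\eps_{s,t}\|_q$ over all intervals with $t-s\le\eps$ and $\tau_{s,t}\le w_0$. If $w\le w_0$, then $[x^\eps]_q\le Kw^{1/2}$, so \eqref{e:A1} gives
\[
\|x^\eps_{u,v}\|_q\le Cw^\beta\big(1+Kw^{1/2}\big)\;.
\]
Hence $K\le Cw_0^{\beta-1/2}+Cw_0^\beta K$. Fixing $w_0$ small, we get $K\lesssim1$, and so $\|x^\eps_{u,v}\|_q\lesssim w^\beta$. If $w>w_0$, the same bound follows by splitting $I$ into at most $1+\tau_{0,T}/w_0$ pieces.

Applied to subintervals of $I$, this bound shows that $\tn{x^\eps-x^\eps_u}_q\lesssim w^\beta$. Then \eqref{e:y} gives $\tn{z^\eps-Z}_q\lesssim w^\beta$ for every $q$, and \eqref{e:short} follows from \eqref{e:A1} and \eqref{e:A2}.

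Finally, let $G_I(x,y)$ be the expectation of $A_I$ along the frozen process started from $(x,y)$ at time $u$. The bound in \eqref{e:G} follows from \eqref{e:A1}--\eqref{e:y}. For Riemann sums, the two identities follow from the Markov property and from the invariance of $\mu^x$. They pass to the limit because the Riemann sums converge in $L^q$ uniformly in $(x,y)$.
\end{proof}

\subsection{Uniform estimates on the slow variable}

Suppose that $p<1+\theta_*$ and fix $\theta\in(p-1,\theta_*)$, so that $\theta<1$ and $\beta(1+\theta)>1$. By Lemma~\ref{lem:short}, $x^\eps\in\CB_\beta$ for each $\eps$. Since $\bar f,\bar g\in\CC^\theta$, the residual
\[
R^\eps_t=x^\eps_t-x_0-\int_0^t\bar f(x^\eps_r)\,db_r-\int_0^t\bar g(x^\eps_r)\,dr
\]
is well defined. Let $\Delta_\eps=\sup_{0\le t-s\le\eps}\tau_{s,t}$, which tends to $0$ with $\eps$.

\begin{proposition}\label{prop:main}
For every $q\ge2$,
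\[
\|x^\eps\|_{\beta,q}\lesssim1\;,\qquad \|R^\eps\|_{1/2,q}\lesssim\Delta_\eps^{\beta-\frac12}+\Delta_\eps^{\beta(1+\theta)-1}\;.
\]
\end{proposition}

\begin{proof}
Fix $s<t$. Let $n=\lfloor(t-s)/\eps\rfloor$ and $t_k=s+k\eps$ for $k\le n$, and put $t_{n+1}=t$. We write $I_k=[t_k,t_{k+1}]$, $w_k=\tau_{t_k,t_{k+1}}$ and $z_k=z^\eps_{t_k}$. Let $Z^k$ and $G_k$ be the objects of Lemma~\ref{lem:short} for the interval $I_k$. We claim that
\begin{equation}\label{e:claim}
\|R^\eps_{s,t}\|_q\lesssim\Big(\sum_{k\le n}w_k^{2\beta}\Big)^{1/2}+\sum_{k\le n}w_k^{\beta(1+\theta)}\;.
\end{equation}

By \eqref{e:Young} and the first bound in \eqref{e:short},
\[
\Big\|\int_{I_k}\big(\bar f(x^\eps_r)\,db_r+\bar g(x^\eps_r)\,dr\big)-\bar G_k(x^\eps_{t_k})\Big\|_q\lesssim w_k^{\beta(1+\theta)}\;.
\]
Together with Lemma~\ref{lem:short}, this shows that
\[
R^\eps_{t_k,t_{k+1}}=M_k+(G_k-\bar G_k)(z_k)+e_k\;,\qquad \|e_k\|_q\lesssim w_k^{\beta(1+\theta)}\;,
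\]
where $M_k=A_{I_k}(Z^k)-G_k(z_k)$ is a martingale difference with $\|M_k\|_q\lesssim w_k^\beta$. The terms $e_k$ are bounded by the right side of \eqref{e:claim}, and so is $\sum M_k$ by Burkholder's inequality. The same is true of the single term $(G_n-\bar G_n)(z_n)$.

To sum the remaining terms, introduce the correctors
\[
\Phi_k=\sum_{j=k}^{n-1}\big(\hat\CP_{j-k}G_j-\bar G_j\big)\;,\qquad \Phi_n=0\;.
\]
They are deterministic and satisfy $G_k-\bar G_k=\Phi_k-\hat\CP_1\Phi_{k+1}$ for $k<n$. By \eqref{e:semigroup} and \eqref{e:G},
\[
|\Phi_k|_{\CC^\theta}\lesssim\hat w_k:=\sum_{j=k}^{n-1}e^{-c(j-k)}w_j^\beta\;.
\]
As $\hat w$ is a convolution with a summable kernel, $\sum\hat w_k^r\lesssim\sum w_k^{\beta r}$ for every $r\ge1$. We now write
\begin{align*}
\sum_{k<n}(G_k-\bar G_k)(z_k)=\Phi_0(z_0)&+\sum_{k<n}\Big(\Phi_{k+1}(Z^k_{t_{k+1}})-\hat\CP_1\Phi_{k+1}(z_k)\Big)\\
&+\sum_{k<n}\Big(\Phi_{k+1}(z_{k+1})-\Phi_{k+1}(Z^k_{t_{k+1}})\Big)\;.
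\end{align*}
For $k<n$ the interval $I_k$ has length exactly $\eps$, so the first sum consists of martingale differences. This sum and $\Phi_0(z_0)$ are therefore $O\big((\sum\hat w_k^2)^{1/2}\big)$ in $L^q$. By \eqref{e:short} and H\"older's inequality, the $L^q$ norm of the second sum is at most a multiple of
\[
\sum_k\hat w_{k+1}w_k^{\beta\theta}\le\Big(\sum_k\hat w_k^{1+\theta}\Big)^{\frac1{1+\theta}}\Big(\sum_kw_k^{\beta(1+\theta)}\Big)^{\frac\theta{1+\theta}}\lesssim\sum_kw_k^{\beta(1+\theta)}\;.
\]
This proves \eqref{e:claim}.

Since $\sum w_k=\tau_{s,t}$ and $w_k\le\Delta_\eps$, the bound on $\|R^\eps\|_{1/2,q}$ follows. Using $w_k\le\tau_{s,t}$ instead gives $\|R^\eps\|_{\beta,q}\lesssim1$. The definition of $R^\eps$ and \eqref{e:Young} then yield $\|x^\eps\|_{\beta,q}\lesssim1+\|x^\eps\|_{\beta,q}^\theta$. The left side is finite and $\theta<1$, so it is bounded uniformly in $\eps$.
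\end{proof}

\subsection{Proof of the averaging theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Lemma~\ref{lem:semigroup} shows that $\theta_*>0$. Fix $\theta$ as above, and take any $\alpha<\alpha'<\beta$ with $\alpha\theta+\beta>1$. By Proposition~\ref{prop:main} and Kolmogorov's criterion, $|x^\eps|_{\alpha'}$ is bounded in probability and $\sup_t|R^\eps_t|\to0$ in probability.

Consider any sequence of paths $\xi^n$ starting at $x_0$ such that $|\xi^n|_{\alpha'}$ is bounded and the residuals of $\xi^n$ in \eqref{e:averaged} tend to $0$ uniformly. A subsequence converges in $|\cdot|_\alpha$ to a path $\xi$, and along it $\bar f(\xi^n)\to\bar f(\xi)$ in $|\cdot|_{\alpha\theta}$. By \eqref{e:Young}, $\xi$ solves \eqref{e:averaged} and $|\xi|_\beta<\infty$, so $\xi\in\CS(b)$.

It follows that $\CS(b)\neq\emptyset$. It also follows that, on bounded sets for $|\cdot|_{\alpha'}$, a small residual forces a small $|\cdot|_\alpha$-distance to $\CS(b)$. Hence the $|\cdot|_\alpha$-distance from $x^\eps$ to $\CS(b)$ tends to $0$ in probability. This seminorm controls the $1/\alpha$-variation, and for a linear clock it is equivalent to the H\"older seminorm. Part 1 follows.

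By Young's estimate, every element of $\CS(b)$ has finite $|\cdot|_\beta$ seminorm. Under the hypotheses of part 2, Lemma~\ref{lem:residual} with $\Sigma=0$ thus gives $\CS(b)=\{\bar x\}$ and $\|x^\eps-\bar x\|_{1/2,q}\lesssim\|R^\eps\|_{1/2,q}$. If $b\in\CC^\beta$, then $\Delta_\eps\lesssim\eps$, and \eqref{e:rate} follows from Proposition~\ref{prop:main} and Kolmogorov's criterion.
\end{proof}

\begin{remark}
In the setting of part 2, interpolation with $\|x^\eps-\bar x\|_{\beta,q}\lesssim1$ also gives a power rate in $\CC^\alpha$ for every $\alpha<\beta$.
\end{remark}

\subsection{Elliptic and hypoelliptic fast dynamics}

\begin{proposition}\label{prop:hypo}
Let Assumption~\ref{ass} hold. In each of the following cases $(E_1)$ holds, $\bar f\in\BC^2$, and $\bar g$ is Lipschitz.
\begin{enumerate}
\item $V_0\in\BC^2$, $V_k\in\BC^3$ for $k\ge1$, and $V_1,\dots,V_{\hat m}$ are elliptic, uniformly in $(x,y)$.
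\item $V_k(x,\cdot)=U_k(\pi(x),\cdot)$ with $\pi\in\BC^2(\R^d,\R^n)$ and smooth $U_k$. For each parameter $\lambda$ in the closure of the range of $\pi$, the fields $U_k(\lambda,\cdot)$ satisfy the parabolic H\"ormander condition, and the corresponding diffusion has a unique invariant probability measure.
\end{enumerate}
\end{proposition}

The bounded map $\pi$ serves only to make the hypothesis uniform in $x$.

\begin{proof}
The claim on $\bar g$ follows from $(E_1)$ and Lemma~\ref{lem:semigroup}. In the first case, the bound $|\CP^x_tF|_\Lip\lesssim e^{-ct}|F|_\Lip$ and the fact that $\bar f\in\BC^2$ are proved in \cite[\S4.4, \S4.5]{HL20}.

In the second case, the probabilistic proof of H\"ormander's theorem \cite{KS85} provides transition densities $p^\lambda_t(y,z)$ that are jointly smooth in $(\lambda,t,y,z)$ for $t>0$. Fix $\lambda$. Choose $y_*$ in the support of the invariant measure, and $z_*$ with $p_1(y_*,z_*)>0$. By unique ergodicity, the process started at any $y$ charges every neighbourhood of $y_*$ at some time. Hence $p_{t(y)}(y,z_*)>0$ for some $t(y)$, and by compactness finitely many times $t(y)$ suffice.

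The set $\{t:p_t(z_*,z_*)>0\}$ is non-empty, open and closed under addition, so it contains a half-line. Therefore $p_t(\cdot,z_*)>0$ on all of $\CY$ for large $t$. This gives Doeblin's condition, which persists for nearby $\lambda$. By compactness, the oscillation of $\CP^x_tF$ decays exponentially, uniformly in $x$. Smoothness of $p_1$ bounds $|\CP^x_1F|_\Lip$ by the oscillation of $F$. This proves $(E_1)$ for $t\ge1$, and \eqref{e:flow} covers $t\le1$.

Finally, the time-one transition operator on $\CC(\CY)$ depends smoothly on $\lambda$ in operator norm, and $1$ is an isolated simple eigenvalue. Its spectral projection, and hence the invariant measure, is therefore smooth in $\lambda$ in total variation. Thus $\bar f\in\BC^2$.
\end{proof}

\section{Failure of averaging below the threshold}\label{sec:failure}

\subsection{An intermittent fast process}

Fix $\vartheta\in(0,1)$ and set $\lambda=\vartheta/2$ and $\nu=\frac12-\lambda$. Let $\CY=\R/30\Z$. Choose smooth $30$-periodic functions $a,h\colon\R\to\R$ and $S\colon\R\to\R^3$ as follows.
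\begin{itemize}
\item $a(z)=\nu z$ on $[-1,1]$, $a'\le\nu$ on $[-2,2]$, and $a'=-20$ for $2\le|z|\le7$.
\item $S_1(z)=z$ on $[-3,3]$, and $S_1=0$ for $4\le|z|\le15$.
\item $(S_2,S_3)(z)=M\chi(z)(\cos\frac{\pi z}{15},\sin\frac{\pi z}{15})$. Here $\chi\ge0$, $\chi=0$ on $[-5,5]$ and $\chi=1$ for $7\le|z|\le15$. The constant $M\ge15$ satisfies $\nu(M/15)^2\ge\sup a'$.
\item $h(z)=z$ on $[-5,5]$.
\end{itemize}
Our system, written in It\^o form and started from zero, is
\begin{equation}\label{e:example}
\begin{aligned}
dx^{(1)}&=dB\;,\qquad dx^{(2)}=h(x^{(1)}-y)\,dB\;,\\
dy&=-\eps^{-1}a(x^{(1)}-y)\,dt-\eps^{-1/2}S(x^{(1)}-y)\cdot dW\;.
\end{aligned}
\end{equation}
We pass to the fast time scale, keeping the names $B$ and $W$ for the rescaled noises. Put $\sigma=\eps^H$ and $N=1/\eps$. The real-valued lift $z_t=x^{(1)}_{\eps t}-y_{\eps t}$ solves
\begin{equation}\label{e:z}
dz_t=a(z_t)\,dt+S(z_t)\cdot dW_t+\sigma\,dB_t\;,\qquad z_0=0\;,
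\end{equation}
and the quantity of interest is
\[
X^\eps:=x^{(2)}_1=\sigma\int_0^Nh(z_t)\,dB_t\;.
\]
The frozen dynamics is \eqref{e:z} without its last term.

\begin{lemma}\label{lem:sync}
Let $\theta\in(0,\vartheta)$ and $c=\theta(\vartheta-\theta)/2$. If $\sigma B$ is replaced by any fixed continuous path, then any two solutions of the equation in \eqref{e:z} satisfy
\begin{equation}\label{e:sync}
\E\rho(z_t,z'_t)^\theta\le e^{-c(t-u)}\,\E\rho(z_u,z'_u)^\theta\;,\qquad u\le t\;.
\end{equation}
Moreover, the solution of \eqref{e:z} satisfies $\sup_t\E\rho(z_t,0)^\theta\lesssim\sigma^\theta$.
\end{lemma}

\begin{proof}
For $D=z-z'\in(0,15]$, put $\tilde a=(a(z)-a(z'))/D$ and $\tilde S=|S(z)-S(z')|/D$. We claim that
\begin{equation}\label{e:pair}
\tilde a\le-1\;,\qquad\text{or}\qquad \tilde S\ge1\ \text{ and }\ \tilde a\le\nu\tilde S^2\;.
\end{equation}
Up to a common shift by a period, there are three cases.

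If both points lie in $[-3,3]$, then $\tilde S\ge1$ and $\tilde a\le\nu$. Suppose next that both lie in $[-7,7]$, but not both in $[-3,3]$. Then either $a'=-20$ on $[z',z]$, or this segment contains $[2,3]$ or $[-3,-2]$. In the latter case $a(z)-a(z')\le4\nu-20\le-D$. Either way, $\tilde a\le-1$. In the remaining case, $\chi=1$ at one of the points. Then $|S(z)-S(z')|\ge M\sin(\frac{\pi D}{15}\wedge\frac\pi2)\ge MD/15$, and the choice of $M$ gives the second alternative.

The additive forcing cancels in $D_t=z_t-z'_t$, so $D$ is a continuous semimartingale. We may assume $D_u\in(0,30)$, and then $D$ stays in this interval by uniqueness. Apply the It\^o--Tanaka formula to the concave function $\Lambda(D)=(D\wedge(30-D))^\theta$. The local time term at $15$ is non-increasing. Exchanging the roles of the two points when $D>15$, we see from \eqref{e:pair} that the drift is
\[
\theta\Lambda(D)\Big(\tilde a-\frac{1-\theta}2\tilde S^2\Big)\le-c\,\Lambda(D)\;.
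\]
This proves \eqref{e:sync}.

Let $z^u$ be the solution started from $0$ at time $u$. Since $a(0)=0$ and $S(0)=0$, Gronwall's inequality gives $\|z^u_t\|_2\lesssim\sigma$ for $t-u\le1$. With $u_j=(t-j)\vee0$, the triangle inequality for $\rho^\theta$ and \eqref{e:sync}, applied conditionally on $B$, yield
\[
\E\rho(z_t,0)^\theta\le\sum_{j\ge0}\E\rho\big(z^{u_{j+1}}_t,z^{u_j}_t\big)^\theta\lesssim\sigma^\theta\sum_{j\ge0}e^{-cj}\;.\qedhere
\]
\end{proof}

Since $\rho\lesssim\rho^\theta$, the bound \eqref{e:sync} implies $(E_\theta)$ for all $\theta<\vartheta$. The point $z=0$ is fixed by the frozen dynamics, so $\mu^x=\delta_{x^{(1)}}$ and $\bar f\equiv(1,0)$.

\subsection{The mean}

\begin{lemma}\label{lem:mean}
For every $\eta\in(0,\frac14)$ and all sufficiently small $\eps$, one has $\E X^\eps\ge\eps^{H(1+\vartheta)-1+3\eta}$.
\end{lemma}

\begin{proof}
\emph{Step 1: integration by parts.} The Jacobian of \eqref{e:z} is
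\[
J_{r,t}=\exp\Big(\int_r^t\big(a'-\tfrac12|S'|^2\big)(z_u)\,du+\int_r^tS'(z_u)\cdot dW_u\Big)>0\;,
\]
and $\E(J_{r,t}\,|\,B)\le e^{|a'|_\infty(t-r)}$. For $t<t'$, let $k_r=\E(B_rB_{t,t'})$, so that $\dot k_r=\alpha_H\int_t^{t'}|u-r|^{2H-2}\,du$ with $\alpha_H=H(2H-1)$.

Replacing $B$ by $B+\kappa k$ adds the drift $\kappa\sigma\dot k$ to \eqref{e:z}. The derivative of $z_t$ with respect to $\kappa$ is $\sigma\int_0^tJ_{r,t}\dot k_r\,dr$. The bound on $J$ is uniform in the forcing path, so we may differentiate the Cameron--Martin formula at $\kappa=0$. This gives
\[
\E\big(h(z_t)B_{t,t'}\big)=\sigma\int_0^tK(r,t)\,\dot k_r\,dr\;,\qquad K(r,t):=\E\big(h'(z_t)J_{r,t}\big)\;.
\]
The function $K$ is continuous, and the Riemann sums for $X^\eps$ converge in $L^1$. Hence
\begin{equation}\label{e:mean}
\E X^\eps=\alpha_H\sigma^2\int_0^N\int_0^tK(r,t)\,(t-r)^{2H-2}\,dr\,dt\;.
\end{equation}

\emph{Step 2: positivity.} Fix $\beta\in(\frac12,H)$, and let $\Omega_0$ be the event that $\sigma|B_{r,t}|\le(t-r)^\beta$ for all $0\le r<t\le N$. By scaling and Fernique's theorem, $\P(\Omega_0^c)\lesssim\exp(-c\eps^{-2\beta})$.

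On $[4,5]$ we have $S=0$ and $a\le-1$. A crossing of this interval from $4$ to $5$ during $[r,t]$ would therefore require $\sigma B_{r,t}\ge1+(t-r)$, which is impossible on $\Omega_0$. The same applies on $[-5,-4]$. So on $\Omega_0$ we have $|z_t|<5$ and $h'(z_t)=1$ for all $t\le N$. Since $\Omega_0$ depends only on $B$, it follows that
\begin{equation}\label{e:positive}
K(r,t)\ge\E\big(J_{r,t}\mathbf 1_{|z_t|\le1}\big)-C\exp\big(C\eps^{-1}-c\eps^{-2\beta}\big)\;.
\end{equation}
As $2\beta>1$, the last term is smaller than every power of $\eps$.

\emph{Step 3: bursts.} Let $L=(1-2\eta)\lambda^{-1}\log(1/\sigma)$, and suppose that $t-r\in[L,L+1]$. For $u\in[r,t]$, set
\[
\Gamma_u=\exp\big(W^1_{r,u}-\lambda(u-r)\big)\;,\qquad
\hat z_u=\Gamma_u\Big(z_r+\sigma\int_r^u\Gamma_v^{-1}\,dB_v\Big)\;.
\]
Then $d\hat z=\nu\hat z\,du+\hat z\,dW^1+\sigma\,dB$, which agrees with \eqref{e:z} on $[-1,1]$. On the event that $|\hat z|<1$ throughout $[r,t]$, we thus have $z=\hat z$ and $J_{r,t}=\Gamma_t$.

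Since $\vartheta=2\lambda$, the process $\Gamma^\vartheta$ is a martingale. Define $d\tilde\P=\Gamma_t^\vartheta\,d\P$. Under $\tilde\P$, the pair $(B,z_r)$ keeps its law, and $\log\Gamma$ is a Brownian motion with drift $+\lambda$ that is independent of this pair. We claim that the following bounds hold with $\tilde\P$-probability tending to $1$, uniformly in $r$ and $t$:
\[
\sigma^{-1+3\eta}\le\Gamma_t\le\sup_{u\in[r,t]}\Gamma_u\le\sigma^{-1+\eta}\;,\qquad
|z_r|\le\sigma^{1-\eta/2}\;,\qquad
\sup_{u\in[r,t]}\Big|\int_r^u\Gamma_v^{-1}\,dB_v\Big|\le\sigma^{-\eta/2}\;.
\]
The first follows from the choice of $L$. The second follows from Lemma~\ref{lem:sync}, because $|z_r|=\rho(z_r,0)$ on $\Omega_0$. The third quantity is stochastically dominated by $\sup_{u\ge0}|\int_0^ue^{-\tilde W_v-\lambda v}\,dB_v|$, with $\tilde W$ a Wiener process. This supremum is almost surely finite, since Young's estimate bounds the contribution of $[j,j+1]$ by $e^{-\lambda j+o(j)}$.

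On the event $\Omega_1$ where all three bounds hold, $|\hat z|\le2\sigma^{\eta/2}<1$. Therefore
\begin{equation}\label{e:burst}
\E\big(J_{r,t}\mathbf 1_{|z_t|\le1}\big)\ge\E\big(\Gamma_t\mathbf 1_{\Omega_1}\big)=\tilde\E\big(\Gamma_t^{1-\vartheta}\mathbf 1_{\Omega_1}\big)\ge\tfrac12\sigma^{\vartheta-1+3\eta}\;.
\end{equation}
We use \eqref{e:burst} on the strip $t-r\in[L,L+1]$, whose area is at least $N/2$. Elsewhere we drop the first term of \eqref{e:positive}. Then \eqref{e:mean} gives
\[
\E X^\eps\gtrsim N\,L^{2H-2}\,\sigma^{1+\vartheta+3\eta}\;.
\]
The claim follows since $\sigma=\eps^H$, $H<1$, and $L$ is of order $|\log\eps|$.
\end{proof}

\subsection{The variance}

\begin{lemma}\label{lem:var}
For small $\eps$, one has $\Var X^\eps\lesssim|\log\eps|^2$.
\end{lemma}

\begin{proof}
Let $\ell=1+|\log\eps|^2$ and $I_k=[k,k+1]\cap[0,N]$. Let $z^k$ be the solution started from $0$ at time $u_k=(k+1-\ell)\vee0$, and put
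\[
\xi_k=\sigma\int_{I_k}h(z^k_t)\,dB_t\;.
\]
On $I_k$, both $h(z)$ and $h(z^k)$ are bounded and $\frac12$-H\"older continuous in $L^4$, uniformly in $k$ and $\eps$. By \eqref{e:sync}, their difference is $O(e^{-c\ell})$ in $L^4$. By interpolation, it is also $O(e^{-c\ell})$ in the $\gamma$-H\"older norm with values in $L^4$, for any fixed $\gamma\in(1-H,\frac12)$. Young's estimate for the product $L^4\times L^4\to L^2$ now gives
\[
\|\xi_k\|_2\lesssim\sigma\;,\qquad \Big\|X^\eps-\sum_k\xi_k\Big\|_2\lesssim Ne^{-c\ell}\to0\;.
\]

The variable $\xi_k$ depends only on the increments of $(B,W)$ over the window $[u_k,k+1]$. Lemma~\ref{lem:Gebelein} for $|k-l|\ge4\ell$, and the Cauchy--Schwarz inequality otherwise, give
\[
|\Cov(\xi_k,\xi_l)|\lesssim\sigma^2\Big(\frac{\ell}{1+|k-l|}\Big)^{2-2H}\;.
\]
Summing, we find $\Var\sum_k\xi_k\lesssim\sigma^2N^{2H}\ell^{2-2H}\le\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
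If $H(1+\vartheta)<1$, then Lemma~\ref{lem:mean} shows that $\E X^\eps$ grows like a power of $1/\eps$ at least. By Lemma~\ref{lem:var} and Chebyshev's inequality, $X^\eps\to+\infty$ in probability.

We have already seen that $\theta_*\ge\vartheta$. If $\theta_*>\vartheta$, choose $H$ with $\frac1{1+\theta_*}<H<\frac1{1+\vartheta}$. Theorem~\ref{thm:A}, applied conditionally on $B$, would then give $X^\eps\to0$ in probability, a contradiction.
\end{proof}

\subsection{Ergodicity in total variation}

The invariant measures of \eqref{e:example} are point masses. The following variant shows that this is not the cause of the divergence.

\begin{proposition}\label{prop:Doeblin}
Let $H(1+\vartheta)<1$. There is a smooth system with $\CY$ a two-dimensional torus, $g=0$ and $\bar f$ constant, with the following properties. It satisfies $(E_\theta)$ for all $\theta<\vartheta$, its frozen dynamics are uniformly exponentially ergodic in total variation, and $X^\eps\to+\infty$ in probability.
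\end{proposition}

\begin{proof}
We add a second fast variable, given on the fast time scale by $\zeta_t=\gamma W^5_t\in\R/2\pi\Z$, where $\gamma>0$ will be small. We also add to $S$ a fourth component $\chi_1(\zeta)\chi_2(z)$. Here $\chi_1=0$ on $[-1,1]$ and $\chi_1=1$ near $\pi$, while $\chi_2=1$ on $[-3,3]$ and $\chi_2=0$ for $4\le|z|\le15$.

The new component can only increase $\tilde S$, and it vanishes for $4\le|z|\le5$. Hence \eqref{e:sync}, \eqref{e:mean} and \eqref{e:positive} remain valid conditionally on $\zeta$. As long as $|\zeta|\le1$, the process $z$ solves the old equation. The frozen equation for $(z,\zeta)$ does not involve $x$, so $\bar f$ is constant once ergodicity is established.

\emph{Ergodicity.} The frozen diffusion is elliptic near $(0,\pi)$. At some fixed time, its transition probabilities from a small neighbourhood $U$ of this point thus have a common non-zero lower bound. By the support theorem and the Feller property, $U$ is reached at time $1$, with probability bounded below, from a neighbourhood $U'$ of $\{0\}\times[-1,1]$. For each $t_0$, the event that $|\zeta|\le1$ on $[1,t_0]$ has probability bounded below, uniformly in the starting point. If $t_0$ is large, then on this event \eqref{e:sync} puts the process in $U'$ at time $t_0$ with conditional probability at least $\frac12$. This proves Doeblin's condition.

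\emph{Condition $(E_\theta)$.} Let $|F|_\Lip\le1$ and $F_t=\CP^x_tF$. The oscillation of $F_t$ and its $\theta$-H\"older seminorm in $z$ are both $O(e^{-ct})$. To compare $\CP^x_1F_t$ at $(z,\zeta)$ and $(z,\zeta')$, add a constant drift to $W^5$ in one copy so that the second components meet at time $1$. By Girsanov's theorem, this changes the law by $O(|\zeta-\zeta'|)$ in total variation. The first components then differ by $O(|\zeta-\zeta'|)$ in $L^2$. The difference is therefore $O(e^{-ct}|\zeta-\zeta'|^\theta)$. This gives $(E_\theta)$ for times at least $1$, and \eqref{e:flow} covers shorter times.

\emph{Mean.} Fix $\eta\in(0,\frac14)$ with $H(1+\vartheta)+4\eta<1$, and fix $\theta\in(0,\vartheta)$. Choose $C_0$ so large that $e^{-cC_0L}\le\sigma^\theta$, with $c$ as in Lemma~\ref{lem:sync}. For $r\ge C_0L$ and $t-r\in[L,L+1]$, consider the event that $|\zeta|\le1$ on $[r-C_0L,t]$. Its probability is at least a multiple of $\exp(-C\gamma^2(C_0+1)L)$, which exceeds $\sigma^\eta$ if $\gamma$ is small. Condition on a path $\zeta$ in this event, and compare $z$ with the solution started from $0$ at time $r-C_0L$. Lemma~\ref{lem:sync} gives $\E(\rho(z_r,0)^\theta\,|\,\zeta)\lesssim\sigma^\theta$. Step 3 of the proof of Lemma~\ref{lem:mean} then applies unchanged, so \eqref{e:burst} holds with an extra factor of order $\sigma^\eta$. Thus $\E X^\eps\gtrsim\eps^{H(1+\vartheta)-1+4\eta}$.

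\emph{Variance.} The variable $\xi_k$ now depends also on $\zeta_{u_k}$. Let $l-k\ge4\ell$. Condition on $B$ and on the increments of $W$ outside the gap between the two windows. Then $\zeta_{u_l}$ has a density that is uniform up to a relative error $O(e^{-c\ell})$. Up to an error $O(e^{-c\ell})$ in the covariance, we may therefore average $\xi_l$ over a uniform value of $\zeta_{u_l}$. We may next average $\xi_k$ over $\zeta_{u_k}$, which is independent of the increments in both windows. Lemma~\ref{lem:Gebelein} applies to the averaged variables, and Lemma~\ref{lem:var} remains true. Chebyshev's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Suppose that $H(1+\theta)\ge1$. By Lemma~\ref{lem:semigroup}, either $\theta_*>\theta$ or $\theta_*=1$, and in both cases $1/H<1+\theta_*$. The paths of $B$ have finite $p$-variation for every $p>1/H$, so Theorem~\ref{thm:A} applies conditionally on $B$. If $H(1+\theta)<1$, choose $\vartheta\in(\theta,1/H-1)$ and apply Theorem~\ref{thm:B} or Proposition~\ref{prop:Doeblin}.
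\end{proof}

\section{Slow mixing without feedback}\label{sec:mixing}

In \cite[Thm~A]{HL20}, the fast variable is $Y_{t/\eps}$ for a stationary process $Y$. The hypothesis is that the strong mixing coefficient between $Y_0$ and $Y_t$ is $O(t^{-\delta})$ for some $\delta>0$. In that generality the fBm cannot be replaced by an arbitrary H\"older path.

\begin{proposition}\label{prop:mixing}
Let $\beta\in(\frac12,1)$. There are a smooth stationary process $Y$ satisfying this hypothesis with $\delta=2-2\beta$ and a path $b\in\CC^\beta$ such that $\E\sin Y_0=0$, but $\int_0^1\sin(Y_{t/\eps})\,db_t$ does not tend to $0$ in probability.
\end{proposition}

\begin{proof}
Let $Y$ be centred Gaussian with covariance $\varrho(t)=(1+t^2)^{-\delta/2}\cos t$. The mixing coefficient is at most $|\varrho(t)|$ by Gebelein's inequality, which is recalled in the appendix. Let $\eps_j=2^{-3^j}$ and $b_t=\sum_{j\ge1}\eps_j^\beta\sin(t/\eps_j)$. This lacunary series belongs to $\CC^\beta$. Take $\eps=\eps_n$ and $N=1/\eps$, and consider the contribution of each $j$ to the integral.

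For $j>n$, integration by parts bounds it in $L^2$ by a multiple of $\eps_j^\beta/\eps$. The covariance of $\sin Y$ is $e^{-1}\sinh\varrho$, so for $j<n$ the contribution is $O((\eps/\eps_j)^{1-\beta})$ in $L^2$. The sum over $j\ne n$ thus tends to $0$.

The term $j=n$ is $\eps^\beta\int_0^N\sin(Y_t)\cos t\,dt$. The process $\sin Y-e^{-1/2}Y$ has covariance $e^{-1}(\sinh\varrho-\varrho)=O((1+|t|)^{-3\delta})$. Since $\eps^{2\beta}N^{2-\delta}=1$, its contribution also tends to $0$. What remains is a multiple of the Gaussian variable $\eps^\beta\int_0^NY_t\cos t\,dt$. We have
\[
4\cos s\cos t\cos(t-s)=1+\cos2s+\cos2t+\cos2(t-s)\;,
\]
and the oscillating terms contribute $O(\eps^{2\beta}N)=o(1)$ to its variance. The variance therefore converges to $\frac14\int_0^1\int_0^1|t-s|^{-\delta}\,ds\,dt>0$.
\end{proof}

\appendix
\section{Correlations of fBm on distant intervals}

We use Gebelein's inequality in the following form \cite[Ch.~10]{Jan97}. Let $\mathcal H_1$ and $\mathcal H_2$ be closed subspaces of a Gaussian Hilbert space such that $|\E\xi_1\xi_2|\le\varrho\|\xi_1\|_2\|\xi_2\|_2$ for all $\xi_i\in\mathcal H_i$. Then $|\Cov(\xi_1,\xi_2)|\le\varrho\|\xi_1\|_2\|\xi_2\|_2$ for all square-integrable $\sigma(\mathcal H_i)$-measurable $\xi_i$. For fBm, the order of $\varrho$ is known from \cite{NS09}. We include a short proof of the bound that we need.

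\begin{lemma}\label{lem:Gebelein}
Let $\xi_1$ and $\xi_2$ be square-integrable functions of the increments of $(B,W)$ over $[u,u+\ell]$ and $[u+n,u+n+\ell]$ respectively, where $n\ge4\ell$. Then
\[
|\Cov(\xi_1,\xi_2)|\lesssim(\ell/n)^{2-2H}\|\xi_1\|_2\|\xi_2\|_2\;.
\]
\end{lemma}

\begin{proof}
By stationarity and scaling, we may take $u=0$ and $\ell=1$. The increments of $W$ on the two intervals are independent of each other and of $B$. By Gebelein's inequality, it thus suffices to consider $\xi_1=\int\phi_1(s)\,dB_s$ and $\xi_2=\int\phi_2(t-n)\,dB_t$ for step functions $\phi_i$ supported in $[0,1]$.

Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and supported in $(-1,2)$. Then
\[
\E\xi_1\xi_2=\alpha_H\iint\phi_1(s)\phi_2(t)\,\chi(s)\chi(t)(n+t-s)^{2H-2}\,ds\,dt\;.
\]
The kernel $\chi(s)\chi(t)(n+t-s)^{2H-2}$ has norm $O(n^{2H-2})$ in the Sobolev space $W^{2,2}(\R^2)$. Hence $|\E\xi_1\xi_2|\lesssim n^{2H-2}\|\phi_1\|_{W^{-1,2}}\|\phi_2\|_{W^{-1,2}}$. On the other hand, the spectral representation of fBm gives
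\[
\|\xi_i\|_2^2=c_H\int|\hat\phi_i(k)|^2|k|^{1-2H}\,dk\gtrsim\|\phi_i\|_{W^{-1,2}}^2\;.\qedhere
\]
\end{proof}

\begin{thebibliography}{LPSY25}
\small
\bibitem[BS88]{BS88} P.~H.~Baxendale and D.~W.~Stroock. Large deviations and stochastic flows of diffeomorphisms. \emph{Probab. Theory Related Fields} 80 (1988).
\bibitem[FHL21]{FHL} P.~K.~Friz, A.~Hocquet and K.~L\^e. Rough stochastic differential equations. arXiv:2106.10340.
\bibitem[FV10]{FV10} P.~K.~Friz and N.~B.~Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.
\bibitem[GN08]{GN08} J.~Guerra and D.~Nualart. Stochastic differential equations driven by fractional Brownian motion and standard Brownian motion. \emph{Stoch. Anal. Appl.} 26 (2008).
\bibitem[Gor69]{Gor69} M.~I.~Gordin. The central limit theorem for stationary processes. \emph{Dokl. Akad. Nauk SSSR} 188 (1969).
\bibitem[HL20]{HL20} M.~Hairer and X.-M.~Li. Averaging dynamics driven by fractional Brownian motion. \emph{Ann. Probab.} 48 (2020). arXiv:1902.11251.
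\bibitem[HL22]{HL22} M.~Hairer and X.-M.~Li. Generating diffusions with fractional Brownian motion. \emph{Comm. Math. Phys.} 396 (2022).
\bibitem[Jan97]{Jan97} S.~Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.
\bibitem[Kes73]{Kes73} H.~Kesten. Random difference equations and renewal theory for products of random matrices. \emph{Acta Math.} 131 (1973).
\bibitem[KS85]{KS85} S.~Kusuoka and D.~Stroock. Applications of the Malliavin calculus, II. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 32 (1985).
\bibitem[Kub02]{Kub02} K.~Kubilius. The existence and uniqueness of the solution of an integral equation driven by a $p$-semimartingale of special type. \emph{Stochastic Process. Appl.} 98 (2002).
\bibitem[Kur92]{Kur92} T.~G.~Kurtz. Averaging for martingale problems and stochastic approximation. In \emph{Applied Stochastic Analysis}, Springer, 1992.
\bibitem[LLPX26]{LLPX} M.~Li, Y.~Li, B.~Pei and Y.~Xu. Averaging principle for slow--fast systems of rough stochastic differential equations. arXiv:2612.11088.
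\bibitem[LPS23]{LPS23} X.-M.~Li, F.~Panloup and J.~Sieber. On the (non-)stationary density of fractional-driven stochastic differential equations. \emph{Ann. Probab.} 51 (2023).
\bibitem[LPSY25]{LPSY} X.-M.~Li, C.~Piernot, S.~Sobczak and K.~Ying. Fluctuations from a random fractional averaging limit. arXiv:2512.08621.
\bibitem[LS22]{LS22} X.-M.~Li and J.~Sieber. Slow-fast systems with fractional environment and dynamics. \emph{Ann. Appl. Probab.} 32 (2022).
\bibitem[Nak98]{Nak98} H.~Nakao. Asymptotic power law of moments in a random multiplicative process with weak additive noise. arXiv:cond-mat/9802030.
\bibitem[NS09]{NS09} I.~Norros and E.~Saksman. Local independence of fractional Brownian motion. \emph{Stochastic Process. Appl.} 119 (2009).
\bibitem[PIX20]{PIX} B.~Pei, Y.~Inahama and Y.~Xu. Averaging principles for mixed fast-slow systems driven by fractional Brownian motion. arXiv:2001.06945.
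\bibitem[You36]{You36} L.~C.~Young. An inequality of the H\"older type, connected with Stieltjes integration. \emph{Acta Math.} 67 (1936).
\bibitem[ZL99]{ZL99} C.~Zhou and C.-H.~Lai. Amplification of weak signals and stochastic resonance via on-off intermittency with symmetry breaking. arXiv:nlin/0005013.
\end{thebibliography}

\end{document}
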